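\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\Rep}{\mathcal{R}{\sf ep}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\coev}{coev}
\newcommand{\C}{\mathcal{C}}
\newcommand{\alg}{\mathrm{alg}}

\title{Hopf algebra actions via separability idempotents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of the theorem of Bischoff and Davydov that only group algebras act faithfully as Hopf algebras on an \'etale algebra in a braided tensor category. We deduce from it their description of maximally symmetric \'etale algebras as function algebras on finite groups.
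\end{abstract}

\maketitle

\section{Introduction}

A commutative algebra is not expected to have many symmetries beyond its automorphisms. Cohen \cite{co} made this expectation into a question about finite dimensional Hopf algebra actions, and Etingof and Walton \cite{ew} confirmed it for semi-simple Hopf algebras acting inner faithfully on domains.

Bischoff and Davydov \cite{bd} settled the corresponding question for an \'etale algebra $A$ in a braided tensor category $\C$: a Hopf algebra $H$ acting faithfully on $A$ is the group algebra of a group of automorphisms. They equip $\C(A,A)$ with a convolution product, which they show to be commutative and, by a Fourier transform to bimodules, semi-simple. They then use the trace pairing to map this algebra onto $H^*$, and conclude by the structure theorem for cocommutative Hopf algebras.

In this note we work with $H^*$ directly. The separability idempotent of $A$ defines a bilinear form on $H$, that is, an element of $H^*\otimes H^*$. Expanding a single morphism in three ways shows that this element is a separability idempotent for $H^*$ and forces $H^*$ to be commutative. So $H^*\cong k^n$, and $H$ has a basis of group-like elements. No Fourier transform, bimodules, trace pairing or structure theory of Hopf algebras is involved. In particular $\C$ need not be semi-simple, the dimension of $A$ may vanish, and the characteristic is arbitrary.

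The morphism that we expand is the convolution product of \cite{bd}, and bilinear forms of the kind we obtain are familiar from the theory of coseparable coalgebras \cite{la,do}. There are parallel theorems for conformal nets \cite{bi} and for vertex algebras \cite{dw,dry}. The proof in \cite{dry} also compares the coproduct with its opposite by means of the commutativity of the product. It relies on the injectivity of the product map, obtained for simple vertex algebras from the density theorem, and then on the structure theorem. We need neither step.

We first recall separability idempotents and compare them with the definition of separability used in \cite{bd}. We then prove the main result, Theorem \ref{main}. Finally we apply it to $H=\C(A,A)$ to recover the second result of \cite{bd}, on maximally symmetric algebras, without Tannaka--Krein reconstruction.

The ground field $k$ is algebraically closed. Throughout, $\C$ is a $k$-linear braided monoidal category with bilinear tensor product, unit object $I$ and hom-spaces $\C(X,Y)$. We suppress the associativity and unit constraints and write composition as juxtaposition. Coalgebras, bialgebras and Hopf algebras are ordinary ones over $k$. Their counit is $\varepsilon$, and their coproduct is written $\delta(x)=x'\otimes x''$, with summation understood.

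\section{Separability idempotents in braided tensor categories}

Let $A$ be an algebra in $\C$ with multiplication $m$ and unit $\iota$. Write $m_l\colon A^{\otimes l}\to A$ for the iterated multiplication and $c$ for the braiding of $A$ with itself. A {\em separability idempotent} is a morphism $e\colon I\to A\otimes A$ such that
\begin{equation}\label{sep}
(m\otimes 1)(1\otimes e)=(1\otimes m)(e\otimes 1),\qquad me=\iota .
\end{equation}
We say that $A$ is {\em \'etale} if it has a separability idempotent, is commutative ($mc=m$), and is connected ($\C(I,A)$ is one-dimensional, and so spanned by $\iota$).

In \cite{bd} the category has a spherical structure $s$, and separability is expressed through the canonical trace. Put $p_X=\ev_{X^*}(s_X\otimes1)\colon X\otimes X^*\to I$ and
$$\tau=p_A(m\otimes1)(1\otimes\coev_A),\qquad b=\tau m .$$
The requirement there is that $b$ be non-degenerate: for some $\kappa\colon I\to A\otimes A$ one has $(b\otimes1)(1\otimes\kappa)=1=(1\otimes b)(\kappa\otimes1)$. It is a standard fact that this implies \eqref{sep}; see \cite{frs} and \cite[Lemma 2.3]{kr}. We include the verification, whose only role is to match the two definitions.

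\begin{lemma}\label{defs}
If $b$ is non-degenerate, then $\kappa$ is a separability idempotent.
\end{lemma}
\begin{proof}
By non-degeneracy the equation $(1\otimes b)(\Delta\otimes1)=m$ has a unique solution $\Delta\colon A\to A\otimes A$. Since $b(m\otimes1)=b(1\otimes m)$, both $(m\otimes1)(1\otimes\kappa)$ and $(1\otimes m)(\kappa\otimes1)$ solve it, so both are equal to $\Delta$. It follows that $\Delta m=(m\otimes1)(1\otimes\Delta)$ and $(\tau\otimes1)\Delta=1$.

Identify $A^*$ with $A$ so that $\ev_A=b$ and $\coev_A=\kappa$, and write $p=p_A$. Then $\tau=p\Delta$, and $\Delta=m^*$ is coassociative. As $s$ is natural and monoidal, we have $p(m\otimes1)=p(1\otimes p\otimes1)(1\otimes1\otimes\Delta)$. Therefore
$$b=p\Delta m=p(m\otimes1)(1\otimes\Delta)=p\bigl(1\otimes(p\Delta\otimes1)\Delta\bigr)=p .$$
Now $b(1\otimes m\kappa)=b\Delta=\tau=b(1\otimes\iota)$, so $m\kappa=\iota$.
\end{proof}

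\section{Coalgebras and bialgebras acting on \'etale algebras}

An {\em action} of a bialgebra $H$ on $A$ is an algebra homomorphism $H\to\C(A,A)$ such that
\begin{equation}\label{act}
xm=m(x'\otimes x''),\qquad x\iota=\varepsilon(x)\iota\qquad(x\in H),
\end{equation}
where elements of $H$ stand for their images. The action is {\em faithful} if the homomorphism is injective, and we then regard $H$ as a subspace of $\C(A,A)$. The main step uses only the coalgebra structure.

\begin{proposition}\label{key}
Let $A$ be an \'etale algebra, and let $H\subset\C(A,A)$ be a subspace with a coalgebra structure satisfying \eqref{act}. Then $H$ is spanned by group-like elements.
\end{proposition}
\begin{proof}
Every coalgebra is the union of its finite dimensional subcoalgebras \cite[Theorem 5.1.1]{mo}, so we may assume that $\dim H<\infty$. Since $A$ is connected, the formula
$$m(x\otimes y)e=z(x,y)\,\iota$$
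defines a bilinear form $z$ on $H$. Since $A$ is commutative and the braiding is natural, $xm=xmc=m(x'\otimes x'')c=m(x''\otimes x')$.

Compose the first equation of \eqref{sep} with $m(x\otimes y)$. Expanding $xm$ in these two ways on the left, and $ym$ on the right, we get
$$m_3(x'\otimes x''\otimes y)(1\otimes e)=m_3(x''\otimes x'\otimes y)(1\otimes e)=m_3(x\otimes y'\otimes y'')(e\otimes1).$$
Also $m(x'\otimes x'')e=xme=\varepsilon(x)\iota$. In terms of $z$ these equations read
\begin{equation}\label{three}
z(x'',y)\,x'=z(x',y)\,x''=z(x,y')\,y'',\qquad z(x',x'')=\varepsilon(x).
\end{equation}

Let $R=H^*$ be the dual algebra, and write $z=\sum u_i\otimes v_i\in R\otimes R$. Applying $r\in R$ to the first group of equations in \eqref{three}, and rewriting the last one, we obtain
$$\sum ru_i\otimes v_i=\sum u_ir\otimes v_i=\sum u_i\otimes v_ir,\qquad \sum u_iv_i=1 .$$
Hence every $t\in R$ satisfies $t=\sum tu_iv_i=\sum u_itv_i$, and
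$$rt=\sum ru_itv_i=\sum u_itv_ir=tr .$$
So $R$ is commutative. It is also semi-simple, by Maschke's argument: if $\pi$ is a linear projection of an $R$-module onto a submodule, then $\sum u_i\pi v_i$ is an $R$-linear one. Thus $R\cong k^n$. The characters of $R$ therefore span $R^*=H$, and they are exactly the group-like elements of $H$.
\end{proof}

\begin{theorem}\label{main}
Let $H$ be a Hopf algebra, or a finite dimensional bialgebra, acting faithfully on an \'etale algebra $A$. Then the group-like elements of $H$ form a subgroup $G\subset\Aut_\alg(A)$, and $H=k[G]$.
\end{theorem}
\begin{proof}
Group-like elements are linearly independent and form a monoid $G$, so $H=k[G]$ by Proposition \ref{key}. By \eqref{act} they are algebra endomorphisms of $A$. If $H$ is a Hopf algebra, the antipode provides inverses in $G$, and we are done.

Let $H$ be a finite dimensional bialgebra, and let $f,g,h\in G$. By \eqref{three} we have $z(g,g)=1$ and $z(g,h)g=z(g,h)h$, so $z(g,h)\neq0$ exactly when $g=h$. Applying $f$ to the definition of $z(g,h)$ gives $z(fg,fh)=z(g,h)$. Hence $fg=fh$ implies $g=h$, and a finite monoid with this property is a group.
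\end{proof}

\begin{remark}
Suppose that the characteristic of $k$ divides the order of a finite group $G$. The function algebra $A=k(G)$ is \'etale in the category $\Rep(G)$ of finite dimensional representations. Its dimension is zero in $k$, and the trace pairing on its endomorphisms vanishes identically. Theorem \ref{main} applies to it nonetheless.
\end{remark}

\section{Maximally symmetric \'etale algebras and representations of groups}

From now on $k$ has characteristic zero and $\C$ is a pseudo-unitary braided fusion category. Its dimension function $d$ is additive, multiplicative, and positive on non-zero objects. Let $A\in\C$ be \'etale, and let $x_1,\dots,x_n$ be a basis of $E=\C(A,A)$. Following \cite{bd}, we call $A$ {\em maximally symmetric} if $n=d(A)$.

We use two standard facts about the category $\C_A$ of right $A$-modules. It is semi-simple, because $A$ is a separable algebra in a fusion category \cite[Proposition 7.8.30]{egno}. Moreover $f\mapsto m(f\otimes1)$ is an isomorphism $\C(X,A)\to\C_A(X\otimes A,A)$ for every $X\in\C$. In particular $\C_A(A,A)=k$, so the module $A$ is simple. The morphism
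$$\beta=\bigl(m(x_i\otimes1)\bigr)_i\colon A\otimes A\longrightarrow A^{\oplus n}$$
is the analogue of the canonical map in the Galois theory of rings \cite{chr}.

\begin{lemma}\label{beta}
If $A$ is maximally symmetric, then $\beta$ is an isomorphism.
\end{lemma}
\begin{proof}
The components of $\beta$ form a basis of $\C_A(A\otimes A,A)$. So $\beta$ is the projection of $A\otimes A$ onto its $A$-isotypic summand in $\C_A$. Its kernel has dimension $d(A)^2-nd(A)=0$.
\end{proof}

\begin{lemma}\label{galois}
If $A$ is maximally symmetric, then $\Aut_\alg(A)$ is a basis of $E$.
\end{lemma}
\begin{proof}
Applying $\beta$ repeatedly to the last two factors gives an isomorphism of right modules $A^{\otimes l}\otimes A\to A^{\oplus n^l}$ with components $m_{l+1}(x_{i_1}\otimes\dots\otimes x_{i_l}\otimes1)$. These components form a basis of $\C_A(A^{\otimes l}\otimes A,A)$. Hence the map
$$\mu_l\colon E^{\otimes l}\to\C(A^{\otimes l},A),\qquad y_1\otimes\dots\otimes y_l\mapsto m_l(y_1\otimes\dots\otimes y_l),$$
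is bijective. So \eqref{act} defines unique linear maps $\delta\colon E\to E\otimes E$ and $\varepsilon\colon E\to k$, and by uniqueness they are algebra homomorphisms for composition.

The map $\delta$ is coassociative, since $\mu_3$ sends both $(\delta\otimes1)\delta(x)$ and $(1\otimes\delta)\delta(x)$ to $xm_3$. The counit axioms follow by precomposing $xm=m(x'\otimes x'')$ with $\iota\otimes1$ and $1\otimes\iota$. Thus $E$ is a finite dimensional bialgebra acting faithfully on $A$. Every algebra automorphism of $A$ is group-like in $E$, so Theorem \ref{main} gives the claim.
\end{proof}

The embedding below is given by the usual functor of invariants; compare \cite{ki} and the last section of \cite{bd}.

\begin{theorem}\label{second}
Let $A$ be a maximally symmetric \'etale algebra, and put $G=\Aut_\alg(A)$. Then $F(U)=(U\otimes A)^G$ defines a fully faithful braided tensor functor $\Rep(G)\to\C$, and $F(k(G))\cong A$ as algebras.
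\end{theorem}
\begin{proof}
Write $A=\bigoplus_X M_X\otimes X$, where $X$ runs over the isomorphism classes of simple summands of $A$ and $M_X=\C(X,A)$. By Lemma \ref{galois} we have $k[G]=E=\prod_X\End(M_X)$. So the $M_X$ are the irreducible representations of $G$, each occurring once, and $F(M_X^*)\cong X$ by Schur's lemma. Hence $F$ is fully faithful. Since $M_I=k\iota$ is the trivial representation, $\iota$ identifies $I$ with $F(k)$.

The group $G$ acts by algebra automorphisms, so $m$ induces natural morphisms
$$J_{U,V}\colon F(U)\otimes F(V)\to F(U\otimes V).$$
They are associative, unital and compatible with the braidings, because $m$ is associative, unital and commutative. Every irreducible representation is a summand of $k(G)$, so it suffices to check that $J_{U,V}$ is invertible for $U=V=k(G)$.

For a finite free $G$-set $S$, projection onto the components indexed by orbit representatives identifies $F(k(S))\subset A^{\oplus S}$ with a sum of copies of $A$, one for each orbit. For $S=G$ take the representative $1$. This gives $F(k(G))\cong A$, with inverse $(g)_{g\in G}\colon A\to A^{\oplus G}$. For $S=G\times G$ take the representatives $(g,1)$. Then $J_{k(G),k(G)}$ becomes $\bigl(m(g\otimes1)\bigr)_{g\in G}$. This is $\beta$ for the basis $G$ of $E$, and it is invertible by Lemma \ref{beta}.

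Finally, the product of $k(G)$ is restriction to the diagonal of $G\times G$. The product of $F(k(G))\cong A$ is therefore the $(1,1)$-component of $J_{k(G),k(G)}$, which is $m$, and its unit is $\iota$.
\end{proof}

\begin{example}
Let $K$ be a subgroup of a finite group $\Gamma$, and consider the \'etale algebra $A=k(\Gamma/K)$ in $\Rep(\Gamma)$. Its automorphism group is $N_\Gamma(K)/K$. By Theorem \ref{main}, the Hopf algebras acting faithfully on $A$ are the group algebras of subgroups of this group. Here $d(A)=[\Gamma:K]$, while $n$ is the number of double cosets of $K$. So $A$ is maximally symmetric exactly when $K$ is normal, and Theorem \ref{second} then recovers the subcategory $\Rep(\Gamma/K)\subset\Rep(\Gamma)$.
\end{example}

\end{document}
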